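\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\HL}{\mathcal M}
\title{Powers of the logarithm for Kakeya sets in Cantor directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

We prove two theorems about the middle-thirds Cantor set $\mathcal C$. Let $m\ge2$, $d=m-1$ and $\gamma(a)=(a,a^2,\dots,a^d)$. An \emph{$N$-tube} is a set
\[
P=\{(t,y+t\gamma(a)):\tfrac13\le t\le1,\ y\in Y\}\subset\R^m,
\]
where $a\in\mathcal C$ and $Y\subset\R^d$ is a cube of volume $1/N$.

\begin{theorem}\label{lower}
Let $p$ be the largest prime not exceeding $m$, and let $N=3^{dr}$ with $r$ large. There is a family of at most $N$ such tubes $P_j$ with
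\[
\Big|\bigcup P_j\Big|\lesssim\frac1{\log N},\qquad
\Big|\bigcup 2P_j\Big|\gtrsim\frac{G_N}{\log N},
\]
where $G_N=\log\log N$ if $m=2$, and
\[
G_N=\Big(\frac{\log N}{\log\log N}\Big)^{1-\frac1{p-1}}\qquad\text{if }m\ge3.
\]
\end{theorem}

Here $|\cdot|$ is Lebesgue measure and $2P$ is the dilate of $P$ by $2$ about its centre. The constants implicit in $\lesssim$ and $\sim$ do not depend on $N$.

The case $m=2$ is the theorem of Bateman and Katz \cite{BK}. For $m\ge3$ the gain $G_N$ is a power of $\log N$. In $\R^3$ the doubles fill a volume $\gtrsim(\log N\log\log N)^{-1/2}$, and in high dimensions they come within a small power of $\log N$ of the trivial upper bound $O(1)$.

The ideal strengthening of \cite{BK} would be $|\bigcup2P_j|\gtrsim1$ in the plane, a gain of $\log N$. This can be achieved when all slopes are allowed \cite{Ke}, and C\'ordoba's inequality \cite{C} permits no more. For Cantor slopes it fails by a power.

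\begin{theorem}\label{upper}
There is an absolute constant $c>0$ with the following property. If $P_j\subset\R^2$ are finitely many parallelograms of length $\sim1$ and width $\sim1/N$, whose long sides have slopes in $\mathcal C$, then
\[
\Big|\bigcup2P_j\Big|\lesssim(\log N)^{1-c}\,\Big|\bigcup P_j\Big|.
\]
\end{theorem}

From \cite{BK} we take the idea of choosing slopes at random along a tree and estimating the union by percolation, as in \cite{L}. The new ingredient in Theorem \ref{lower} is a congruence modulo $p$. It produces $p$ families of parallel tubes which tile the slice $t=0$ and overlap only to order $t^{p-1}$ afterwards.

Theorem \ref{upper} is proved by induction on the number of generations. We show that a nearly extremal family can have no unused room inside its tubes, and then use the gaps of $\mathcal C$ to find some. Lemma \ref{cross} adapts the density argument in Besicovitch's projection theorem \cite[Chapter 18]{M}. The idea of enlarging a measurable set of good projections appears in work of D\k abrowski \cite{D}.

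Let $H_a$ be the Hilbert transform in the direction $(1,\gamma(a))$. The construction is strong enough to contradict the vector-valued inequality used in Fefferman's treatment of the ball multiplier \cite{F}.

\begin{corollary}\label{meyer}
If $m\ge5$ and $1<q<2-\frac2{p-1}$, there is no constant $C$ such that
\[
\Big\|\Big(\sum|H_{a_j}f_j|^2\Big)^{1/2}\Big\|_q\le C\Big\|\Big(\sum|f_j|^2\Big)^{1/2}\Big\|_q
\]
for all $a_j\in\mathcal C$ and $f_j\in L^q(\R^m)$.
\end{corollary}

Kroc and Pramanik \cite{KP} extended \cite{BK} to Cantor sets on arbitrary bi-Lipschitz curves of directions in $\R^m$. Other planar direction sets are treated in \cite{B}, \cite{HRS} and \cite{KLP}. The gain in these papers is at most logarithmic in the number of generations, which here means $\log\log N$. We know of no earlier improvement on the upper bound $\log N$ for Cantor slopes.

Our results leave the exact order open. In the plane the best gain lies between $\log\log N$ and $(\log N)^{1-c}$. For $m\ge3$ we do not know whether the exponent in Theorem \ref{lower} is optimal.

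\section{Geometric constructions}

Put $\varphi=\varphi(t)=t^{p-1}/(p-1)!$.

\begin{lemma}\label{pattern}
Let $w_0,\dots,w_{p-1}\in\R^d$ be affinely independent. There are a lattice $\Lambda$ and sets $B_0,\dots,B_{p-1}\subset\R^d/\Lambda$, each a finite union of polytopes, with the following property. If $0\le t<1$ and $z$ is uniform on $\R^d/\Lambda$, then the number of $j$ with $z-tw_j\in B_j$ equals $1$, $p$, $0$ with respective probabilities $1-\varphi$, $\varphi/p$, $\varphi-\varphi/p$.
\end{lemma}

\begin{proof}
After translating $z$ and changing coordinates linearly, we may assume that $w_0=0$ and that $w_j$ is the $j$th coordinate vector for $j\ge1$. Take $\Lambda=p\mathbb Z^d$. Given $(t,z)$, put $x_i=z_i$ for $1\le i<p$ and $x_0=t-x_1-\dots-x_{p-1}$. Let $X_j$ be the set of $(t,z)$ with
\[
\sum_{i=0}^{p-1}(i-j)\lfloor x_i\rfloor\equiv0\pmod p .
\]
Motion in the direction $(1,w_j)$ changes only $x_j$, which does not occur in this condition. So the slice of $X_j$ at time $t$ is $B_j+tw_j$, where $B_j$ is the slice at time $0$.

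The condition reads $ju\equiv v$, with $u=\sum\lfloor x_i\rfloor$ and $v=\sum i\lfloor x_i\rfloor$. Since $p$ is prime, there is exactly one solution $j$ when $u\not\equiv0$. When $u\equiv0$ there are $p$ solutions if $v\equiv0$, and none otherwise. In terms of fractional parts,
\[
u=\big\lfloor t-\{z_1\}-\dots-\{z_{p-1}\}\big\rfloor\in[1-p,0].
\]
Thus $u\equiv0$ exactly when $\{z_1\}+\dots+\{z_{p-1}\}\le t$, an event of probability $\varphi$. Finally, $v$ is uniform modulo $p$ and independent of the fractional parts.
\end{proof}

Fix distinct $\alpha_0,\dots,\alpha_{p-1}\in\mathcal C$ with finite ternary expansions in the digits $0,2$. The points $w_j=\gamma(\alpha_j)$ are affinely independent, by Vandermonde's determinant. Let $\Lambda$ and $B_j$ be given by Lemma \ref{pattern}. Set
\[
n=\lfloor c_0r/\log r\rfloor,\qquad h=\lceil2\log_3n\rceil,\qquad\delta=3^{-\lfloor r/2\rfloor},
\]
with $c_0=c_0(m)$ so small that $dhn\le r/4$.

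Consider the tree of words $i=i_1\dots i_k$ of length $k\le n$ in the letters $0,\dots,p-1$. To $i$ we attach the point
\[
a_i=\sum_{l=1}^k3^{-h(l-1)}\alpha_{i_l}\in\mathcal C .
\]
By the binomial theorem there is a triangular matrix $D_i$ such that
\begin{equation}\label{affine}
\gamma(a_i+3^{-hk}s)=\gamma(a_i)+D_i\gamma(s)\quad(s\in\R),\qquad\|D_i^{-1}\|\lesssim3^{dhk}.
\end{equation}
Let $\xi_i$ be independent and uniform on $\R^d/\Lambda$. To a point $(t,y)$ and the edge from $i$ to $ij$ we attach
\[
z_{ij}(t,y)=D_i^{-1}(y-t\gamma(a_{ij}))+\xi_i=\big[D_i^{-1}(y-t\gamma(a_i))+\xi_i\big]-tw_j .
\]
The edge is \emph{open} at $(t,y)$ if $z_{ij}(t,y)\in B_j$. It is \emph{$\varepsilon$-open} if the closed $\varepsilon$-ball about $z_{ij}(t,y)$ lies in $B_j$. A \emph{path} runs from the empty word to a word of length $n$, and is open or $\varepsilon$-open if all its edges are.

Divide $[0,3]^d$ into cubes $Y$ of side $\delta$, with centres $y_Y$. The sets $B_j$ have disjoint interiors, so at most one path is $\frac1n$-open at $(0,y_Y)$. If there is one, ending at $v$, we select the long tube
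\[
\{(t,y+t\gamma(a_v)):0\le t\le1,\ y\in Y\}.
\]
Let $K$ be the union of the selected tubes.

\begin{lemma}\label{paths}
If $(t,y)\in K$, some path is open at $(t,y)$. If $(t,y)\in[0,1]\times[1,2]^d$ and some path is $\frac2n$-open at $(t,y)$, then $(t,y)\in K$.
\end{lemma}

\begin{proof}
Let $v$ have length $n$ and suppose $y-t\gamma(a_v)\in Y$. On every edge of the path to $v$, \eqref{affine} gives
\[
|z_{ij}(t,y)-z_{ij}(0,y_Y)|\lesssim3^{dhn}\delta+3^{-h}.
\]
For large $r$ the left side is therefore less than $1/n$. Both claims follow. For the second, note that $y-t\gamma(a_v)\in[0,2]^d$, so a suitable $Y$ exists.
\end{proof}

\section{Percolation on trees}

Fix $(t,y)$ with $0\le t<1$. By Lemma \ref{pattern} and the independence of the $\xi_i$, the open edges generate a Galton--Watson process. Its offspring law has mean $1$ and variance $(p-1)\varphi$. The next estimate is classical, and we give the proof to show that it is uniform in $t$.

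\begin{lemma}\label{gw}
The probability of an open path is $\lesssim(1+n\varphi)^{-1}$. The probability of a $\frac2n$-open path is $\gtrsim(1+n\varphi)^{-1}$.
\end{lemma}

\begin{proof}
The probability $\pi_k$ of surviving $k$ generations satisfies
\[
\pi_{k+1}=(1-\varphi)\pi_k+\frac\varphi p\big(1-(1-\pi_k)^p\big)\le\pi_k-\frac\varphi p\pi_k^2 .
\]
Hence $1/\pi_{k+1}\ge1/\pi_k+\varphi/p$, which gives the first claim.

Let $X$ count the $\frac2n$-open paths. As the $B_j$ are finite unions of polytopes, the expected number of $\frac2n$-open edges leaving a vertex is $1-O(1/n)$. So $\mathbb EX\gtrsim1$. Also $X$ is at most the number of open paths, whose second moment is $1+n(p-1)\varphi$. Now use $\mathbb P(X>0)\ge(\mathbb EX)^2/\mathbb EX^2$.
\end{proof}

From now on $A(t)$ denotes the slice of a set $A$ at time $t$. Since $K(t)\subset[0,4]^d$, Lemmas \ref{paths} and \ref{gw} give the following.

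\begin{corollary}\label{slices}
For $0\le t<1$ we have $\mathbb E|K(t)|\sim(1+nt^{p-1})^{-1}$.
\end{corollary}

\section{Packings in the plane}

This section is independent of the previous two, and its notation starts afresh. We write $\HL$ for the Hardy--Littlewood maximal operator on $\R$.

A \emph{tile} of level $k$ is a square $T=I\times U$, where $I$ is one of the $2^k$ intervals in the $k$th stage of $\mathcal C$ and $U\subset[0,1]$ is a triadic interval of length $3^{-k}$. We regard $(a,u)\in T$ as the line $y=u+at$. Let $\ell_T$ be the line given by the lower left corner of $T$, and let $a_T$ be its slope, written with the digits $0,2$. Let $K_T$ be the union of the lines of $T$ over $0\le t\le1$, so that
\[
K_T(t)=[\ell_T(t),\ \ell_T(t)+(1+t)3^{-k}].
\]
The six tiles of level $k+1$ in $T$ fall into two \emph{halves} $T^0,T^1$ of three tiles each, according to the next digit of the slope.

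A \emph{packing} of depth $n$ is a family of disjoint measurable sets $A_R\subset K_R$, indexed by the tiles $R$ of level $n$, which we call \emph{leaves}. For a coarser tile or a half, $A_T$ is the union over its leaves, and $A$ is the union over all leaves. Put
\[
\mu(T)=|A_T|,\qquad g_T(t)=|A_T(t)|,\qquad M=|A|,\qquad\omega(t)=|A(t)|/M .
\]
With $T$ running over the tiles of level $k$, $H$ over their halves, and $R$ over the three tiles in $H$, define
\begin{gather*}
\beta_k=3^k\sum_T\mu(T)^2,\qquad Q_k=2\cdot3^k\sum_T\mu(T^0)\mu(T^1),\\
V_k=3^{k+1}\sum_H\sum_{R}\big(\mu(R)-\tfrac13\mu(H)\big)^2 .
\end{gather*}
Expanding the squares, and using $\mu(T)\le2\cdot3^{-k}$, we find
\begin{equation}\label{identity}
V_k-Q_k=\beta_{k+1}-\beta_k,\qquad Q_k\le\beta_k\le2M .
\end{equation}
Our aim is to bound $\sum_{k<n}Q_k$, which counts crossings. We work with $V=\sum_{k<n}V_k$, because it is a positive semidefinite quadratic form in $\mu$.

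We also use
\[
\I=\sum_{R\text{ leaf}}\int_0^1g_R\log\frac{g_R}{\omega\,\mu(R)}\,dt .
\]
This is $M$ times the mutual information between the time coordinate and the leaf of a random point of $A$. We need three standard facts \cite{CT}. The first is the chain rule. The second is Pinsker's inequality $\sum_R\int|g_R-\omega\mu(R)|\le\sqrt{2M\I}$. The third is that $\I$ can only increase if $\omega(t)\mu(R)$ is replaced by another product density of total mass $M$.

Fix $\eta=10^{-6}$ and $\Gamma=3200$. Let $L$ be a large absolute integer, chosen in Lemma \ref{graph}, and let $\kappa>0$ be small in terms of $L$. Let $\Phi(n)$ be the least constant such that
\[
V\le\Phi(n)(M+\kappa\I)
\]
for all packings of depth $n$. By \eqref{identity}, $\Phi(n)\le2n+2$.

\begin{proposition}\label{power}
There is $c_1>0$ such that $\Phi(n)\lesssim n^{1-c_1}$.
\end{proposition}

The proof occupies most of this section. If $T$ has level $k$, the map $(t,y)\mapsto(t,3^k(y-\ell_T(t)))$ turns a packing of its descendants of level $k+b$ into a packing of depth $b$. So any such packing, of mass $M_T$ and information $\I_T$, obeys
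\begin{equation}\label{block}
V^T\le\Phi(b)(M_T+\kappa\I_T),
\end{equation}
where $V^T$ is the part of $V_k+\dots+V_{k+b-1}$ coming from inside $T$. With the chain rule, this shows that $\Phi$ is subadditive. It therefore suffices to prove that
\begin{equation}\label{step}
\Phi(Lb)\le(1-\kappa^2)L\,\Phi(b)\qquad\text{whenever }\Phi(b)\ge1/\kappa .
\end{equation}
Indeed, \eqref{step} gives the proposition for powers of $L$, and expansion in base $L$ gives the rest.

Suppose that \eqref{step} fails. Note that $b$ is large, since $2b+2\ge1/\kappa$. Put $n=Lb$ and $\varepsilon=\sqrt\kappa$. Until the end of the proof, implicit constants may depend on $L$ but not on $\kappa$ or $b$.

Choose a packing of depth $n$ with $V>(1-\kappa^2)L\Phi(b)(M+\kappa\I)$. For $0\le i<L$, the tiles of level $ib$ are the \emph{blocks} of \emph{layer} $i$, and their descendants of level $(i+1)b$ are their \emph{bottom tiles}. Summing \eqref{block} over all blocks gives $V\le\Phi(b)(LM+\kappa\I)$. Comparing the two bounds, we obtain
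\begin{equation}\label{indep}
V\ge(1-\kappa^2)L\Phi(b)M,\qquad\I\le2\kappa M,\qquad\sum_{R\text{ leaf}}\int|g_R-\omega\mu(R)|\le2\varepsilon M .
\end{equation}
The last bound also holds at every coarser level.

Let $\tilde\omega$ be the probability density on $[0,1]$ proportional to $(\HL\sqrt\omega)^2$. The maximal theorem gives $\tilde\omega\sim(\HL\sqrt\omega)^2\ge\omega$ almost everywhere. For a function $\nu$ on the bottom tiles of all the blocks, extended additively within each block, write
\[
\|\nu\|^2=\sum_{T\text{ block}}V^T(\nu),\qquad|\nu|=\sum_{R\text{ bottom tile}}\nu(R).
\]
Thus $\|\mu\|^2=V$ and $|\mu|=LM$.

\begin{lemma}\label{perturb}
{\rm(a)} Suppose each block is given a new packing of its bottom tiles, with slice lengths $h_R\le g_R+\tilde\omega\mu(R)$ and masses $\lambda(R)$. Then $\|\lambda\|^2\le\Phi(b)(|\lambda|+O(\kappa M))$.

{\rm(b)} If $0\le\nu\le\mu$ and $\|\nu\|^2\lesssim\kappa\Phi(b)M$, then $|\nu|\lesssim\varepsilon M$.
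\end{lemma}

\begin{proof}
(a) In a block $T$, consider the product density $q_R=\frac12\mu(R)(g_T/\mu(T)+\tilde\omega)$, of mass $\mu(T)$. The information of the new packing is at most
\[
\sum_R\int h_R\log\frac{h_R}{q_R}+\lambda(T)\log\frac{\mu(T)}{\lambda(T)} .
\]
We have $h_R\le3\max(g_R,q_R)$ and $q_R\ge\frac12\mu(R)g_T/\mu(T)$. Since $x\log(1/x)\le1$, the last display is $\lesssim\I_T+\mu(T)$, where $\I_T$ refers to the original packing. Now sum \eqref{block}, using $\sum_T\I_T=\I\le M$.

(b) Shrinking each slice of $A_R$ by the factor $1-\nu(R)/\mu(R)$ shows that (a) applies to $\lambda=\mu-\nu$. On the other hand
\[
\|\mu-\nu\|^2\ge(\|\mu\|-\|\nu\|)^2\ge(1-O(\varepsilon))\Phi(b)LM .
\]
As $|\mu-\nu|=LM-|\nu|$, the claim follows.
\end{proof}

We now try to add mass in each block $T$. For each $t$, go through its bottom tiles $R$ in a fixed order. Consider the part of $K_R(t)$ which is outside $A_T(t)$ and has not yet been used in this block. Let $B_R(t)$ be its lowest portion of length $\tilde\omega(t)\mu(R)$, or all of it if its length is no greater than that. Put
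\[
B^T=\bigcup_RB_R,\qquad e(t)=\sum_{T\text{ block}}|B^T(t)| .
\]
Say that $R$ is \emph{covered} at time $t$ if $K_R(t)\subset A_T(t)\cup B^T(t)$. An uncovered tile has received its full share, so
\begin{equation}\label{uncovered}
\tilde\omega(t)\sum_{R\text{ uncovered at }t}\mu(R)\le e(t).
\end{equation}

\begin{lemma}\label{room}
We have $\int_0^1e\lesssim\varepsilon M$.
\end{lemma}

\begin{proof}
Let $\nu(R)=|B_R|\le\mu(R)$. Lemma \ref{perturb}(a) applies to both $\mu+\nu$ and $\mu-\nu$. By the parallelogram law and \eqref{indep},
\[
2\|\nu\|^2=\|\mu+\nu\|^2+\|\mu-\nu\|^2-2\|\mu\|^2\lesssim\kappa\Phi(b)M .
\]
Now apply Lemma \ref{perturb}(b).
\end{proof}

Our next task is to deduce that crossings are rare. Let $w=3^{-n}$. With $T$ running over the last layer and $R$ over the leaves, define a measure on $\R$ by
\[
\sigma_t=\sum_T\chi_{B^T(t)}\,dy+\sum_R\Big(|g_R(t)-\omega(t)\mu(R)|+\omega(t)\mu(R)\chi_{\{R\text{ uncovered at }t\}}\Big)\delta_{\ell_R(t)} .
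\]
By \eqref{indep}, \eqref{uncovered} and Lemma \ref{room}, $\int\sigma_t(\R)\,dt\lesssim\varepsilon M$. A leaf $R$ is \emph{clean} at time $t$ if it is covered and
\[
\sigma_t([\ell_R(t)-\rho,\ell_R(t)+\rho])\le\eta\rho\qquad\text{for all }\rho\ge w .
\]
If this inequality fails, then $K_R(t)\subset\{\HL\sigma_t>\eta/6\}$. Let $U_R$ be the set of times at which $R$ is not clean. The weak type inequality, the disjointness of the $A_R$ and \eqref{indep} give
\begin{equation}\label{unclean}
\sum_R\mu(R)\int_{U_R}\omega\lesssim\varepsilon M .
\end{equation}
When $R$ is clean at time $t$, the leaves $R'$ near it satisfy
\begin{align}
\omega(t)\,\mu\{R':|\ell_{R'}(t)-\ell_R(t)|\le\rho\}&\le5\rho\qquad(\rho\ge w),\label{cap}\\
\omega(t)\,\mu\{R'\text{ in other blocks}:|\ell_{R'}(t)-\ell_R(t)|\le w/2\}&\le\eta w.\label{nocross}
\end{align}
For \eqref{cap}, the sets $A_{R'}(t)$ are disjoint and lie in an interval of length $4\rho$. In \eqref{nocross}, where the blocks are those of the last layer, every $R'$ that occurs is uncovered. Otherwise, since $A_T$ and $A_{T'}$ are disjoint for the blocks of $R$ and $R'$, the set $B^T(t)\cup B^{T'}(t)$ would contain half of $[\ell_R(t),\ell_R(t)+w]$.

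Given $t_0$, call $t\in[0,1]$ \emph{low} if $\omega(t)<\omega(t_0)/80$. Let $s=s(t_0)$ be the largest number in $[0,\min(t_0,1-t_0)]$ such that, for every $s'\le s$, the low times within $s'$ of $t_0$ have measure at most $\eta s'$. By Lebesgue's theorem $s>0$ for $\omega$-almost every $t_0$.

A leaf $R$ is \emph{good} at $t_0$ if it is clean at $t_0$ and, for every $s'>0$, the times of $U_R$ within $s'$ of $t_0$ which are not low have measure at most $\eta s'$. If the second condition fails and $\omega(t_0)>\lambda$, then $\HL\chi_{U_R\cap\{\omega>\lambda/80\}}(t_0)>\eta/2$. Apply the weak type inequality and integrate in $\lambda$. This shows that the condition fails on a set of $\omega$-measure $\lesssim\int_{U_R}\omega$. Let $Z_0(t_0)$ be the union of the sets $A_R(t_0)$ over good leaves. By \eqref{indep} and \eqref{unclean},
\begin{equation}\label{Z0}
\int|A(t_0)\setminus Z_0(t_0)|\,dt_0\lesssim\varepsilon M .
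\end{equation}

\begin{lemma}\label{cross}
Let $R$ be good at $t_0$, let $0\le l<n-b$, and let $w\le\rho\le s3^{-l}/12$. Let $\mathcal R$ be the set of leaves $R'$ such that $a_{R'}$ first differs from $a_R$ in digit $l+1$ and $|\ell_{R'}(t_0)-\ell_R(t_0)|\le4\rho$. Then $\sum_{\mathcal R}g_{R'}(t_0)<\rho/4$.
\end{lemma}

\begin{proof}
Put $\theta=3^{-l}$. Each $R'\in\mathcal R$ lies in a different block of the last layer from $R$, and $\theta/3\le|a_{R'}-a_R|\le\theta$. So $\ell_{R'}$ crosses $\ell_R$ at a time in $J=[t_0-12\rho/\theta,\ t_0+12\rho/\theta]$. Let $G$ be the set of times in $J$ which are not low and at which $R$ is clean. Then $|J\setminus G|\le\eta|J|$.

Bisect $J$ repeatedly until the pieces have length in $(w/(4\theta),w/(2\theta)]$. Let $J'$ be a maximal piece, of any generation, disjoint from $G$. Its parent contains a time $t\in G$. Use \eqref{cap} at this time with radius $4\theta|J'|$. It shows that the leaves of $\mathcal R$ crossing during $J'$ have $\omega(t_0)\mu$-mass at most $80\cdot20\,\theta|J'|$. These pieces have total length at most $\eta|J|$.

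The rest of $J$ consists of smallest pieces $J'$, each containing a time of $G$. By \eqref{nocross}, the leaves of $\mathcal R$ crossing during such a piece have $\omega(t_0)\mu$-mass at most $80\eta w\le80\cdot4\,\eta\theta|J'|$. Altogether
\[
\omega(t_0)\mu(\mathcal R)\le80\cdot24\,\eta\theta|J|=80\cdot576\,\eta\rho<\rho/10 .
\]
As $R$ is clean at $t_0$, replacing $\omega(t_0)\mu(R')$ by $g_{R'}(t_0)$ adds at most $4\eta\rho$.
\end{proof}

Thus most lines avoid each other for a time comparable to $s$. The gaps of $\mathcal C$ allow us to prolong this time within one layer.

\begin{lemma}\label{graph}
For $t_0$ outside a set of $\omega$-measure $O(\varepsilon)$, we have
\begin{equation}\label{att0}
\sum_{R\text{ leaf}}|g_R(t_0)-\omega(t_0)\mu(R)|\le0.1\,\omega(t_0)M,
\end{equation}
and there are a layer $i$ and a set $Z'\subset A(t_0)$ with $|Z'|\ge0.8\,\omega(t_0)M$ as follows. Put $w_i=3^{-(i+1)b}$, and let $R(y)$ be the bottom tile of layer $i$ with $y\in A_{R(y)}(t_0)$. If $y,y'\in Z'$ and $R(y),R(y')$ lie in the same block, then
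\begin{equation}\label{lip}
12\Gamma s\,|a_{R(y)}-a_{R(y')}|\le|y-y'|+w_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=Z(t_0)$ be the set of $y\in Z_0=Z_0(t_0)$ such that
\begin{equation}\label{dense}
|Z_0\cap[y-\rho,y+\rho]|\ge\rho/2\qquad\text{for all }\rho\le3^{-b}.
\end{equation}
Let $T_0$ be the tile of level $0$, and put $W=(A(t_0)\cup B^{T_0}(t_0))\setminus Z_0$. Suppose that the tile of level $b$ to which $y\in Z_0$ belongs is covered at $t_0$. Then $y$ lies in an interval of length $3^{-b}$ inside $Z_0\cup W$, so $y\in Z$ provided $\HL\chi_W(y)\le1/4$. By \eqref{indep}, \eqref{uncovered}, \eqref{Z0} and Lemma \ref{room}, it follows that $\int|A(t_0)\setminus Z(t_0)|\,dt_0\lesssim\varepsilon M$. Hence, outside a set of $\omega$-measure $O(\varepsilon)$, both \eqref{att0} and $|Z|\ge0.9\,\omega(t_0)M$ hold. Fix such a $t_0$.

Suppose that $l<n-b$ and that $\rho=s3^{-l}/12$ lies in $[w,3^{-b}]$. We claim that for $y\in Z$, the leaves of all points of $Z_0\cap[y-\rho,y+\rho]$ have slopes with the same first $l+1$ digits. If not, take the first digit on which they disagree. By \eqref{dense}, one of its two values occurs on a set of measure at least $\rho/4$. Lemma \ref{cross}, applied to a good leaf with the other value, rules this out.

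Now let $2\le i\le L-2$, and suppose that $y,y'\in Z$ belong to the same block of layer $i$ and violate \eqref{lip}. Their slopes first differ in a digit $l+1$ with $ib\le l<(i+1)b$. With $\rho=s3^{-l}/12$ we have
\[
|y-y'|+w_i<144\Gamma\rho .
\]
Since $b$ is large, $\rho\ge w$ and $144\Gamma\rho\le3^{-b}$. By the claim, $y$ and $y'$ cannot be joined by a chain in $Z$ with steps of length at most $\rho$. So between them lies a component $O$ of $\R\setminus\overline Z$ with $\rho/2\le|O|\le144\Gamma\rho$. In particular $\operatorname{dist}(y,O)\le288\Gamma|O|$.

The length of $O$ determines $\rho$ up to a factor $288\Gamma$, so each $O$ arises for at most two layers. All these components lie in the $3^{-b}$-neighbourhood of $Z$. By \eqref{dense} and Vitali's lemma, that neighbourhood has measure at most an absolute constant times $|Z_0|$. Summed over $i$, the measure of the set of $y$ involved in a violation is thus at most $C\Gamma\omega(t_0)M$, with $C$ absolute. We choose $L\ge10C\Gamma+3$. Then in some layer this measure is at most $0.1\,\omega(t_0)M$. Removing these points from $Z$ gives $Z'$.
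\end{proof}

\begin{proof}[End of the proof of Proposition \ref{power}]
Take $t_0$, $i$ and $Z'$ from Lemma \ref{graph}, with $\omega(t_0)>0$ and $s>0$.

We first show that $\Gamma s<1$. Suppose not. Let $\nu=\mu$ on the tiles $R(y)$ with $y\in Z'$, and $\nu=0$ on all other bottom tiles. By \eqref{att0}, $|\nu|\ge0.7M$. No two of these tiles lie in opposite halves of a tile of level $l$ with $ib\le l<(i+1)b$, for then \eqref{lip} would give $4\cdot3^{-l}\le2\cdot3^{-l}+w_i$. So $Q_l(\nu)=0$ for these $l$, and \eqref{identity} gives $\|\nu\|^2\le2M\le2\kappa\Phi(b)M$. This contradicts Lemma \ref{perturb}(b).

Next let $t$ be a low time with $|t-t_0|\le\Gamma s$. We claim that
\begin{equation}\label{gain}
e(t)\gtrsim\omega(t_0)M .
\end{equation}
Suppose that $y,y'\in Z'$ belong to the same block $T$ and $|\ell_{R(y)}(t)-\ell_{R(y')}(t)|\le w_i$. By \eqref{lip},
\[
|y-y'|\le3w_i+\tfrac1{12}(|y-y'|+w_i),
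\]
so $|y-y'|\le4w_i$. Among the numbers $\ell_{R(y)}(t)$ with $y\in Z'$ and $R(y)\subset T$ covered at $t$, choose a maximal $w_i$-separated set. Each is the left endpoint of an interval of length $w_i$ inside $A_T(t)\cup B^T(t)$. Summing over the blocks, we see that the points of $Z'$ whose tile is covered at $t$ have measure at most
\[
8(\omega(t)M+e(t))\le0.1\,\omega(t_0)M+8e(t).
\]
By \eqref{att0} and \eqref{uncovered}, the remaining points of $Z'$ have measure at most
\[
0.1\,\omega(t_0)M+\frac{\omega(t_0)}{\tilde\omega(t)}\,e(t).
\]
Finally $\tilde\omega(t)\gtrsim\omega(t_0)$, because $\omega\ge\omega(t_0)/80$ on half of $[t_0-s,t_0+s]$. Since $|Z'|\ge0.8\,\omega(t_0)M$, we obtain \eqref{gain}.

It remains to find low times. If $s<\min(t_0,1-t_0)$, the maximality of $s$ shows that those within $s$ of $t_0$ have measure $\eta s$. If $s=t_0$, then $[0,\Gamma t_0]\subset[0,1]$. Either half of this interval is low, or
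\[
t_0\le\frac2\Gamma\,|\{\omega\ge\omega(t_0)/80\}| .
\]
The points $t_0$ of the latter kind with $\omega(t_0)>\lambda$ have measure at most $\frac2\Gamma|\{\omega>\lambda/80\}|$. Integrating in $\lambda$, we see that all points of this kind have $\omega$-measure at most $160/\Gamma=1/20$. The case $s=1-t_0$ is symmetric.

So for a set of $t_0$ of $\omega$-measure at least $1/2$, the bound \eqref{gain} holds on a subset of $[t_0-\Gamma s,t_0+\Gamma s]$ of measure at least $\eta s$. For these $t_0$ we have $\omega(t_0)M\lesssim(\HL\sqrt e\,)^2(t_0)$. Integrating and using Lemma \ref{room}, we get
\[
M\lesssim\int_0^1e\lesssim\varepsilon M .
\]
This is false when $\kappa$ is small, which proves \eqref{step}.
\end{proof}

The constant $\kappa$ is now fixed, and we can remove the information term.

\begin{corollary}\label{energy}
Every packing of depth $n\ge2$ satisfies $\sum_{k<n}Q_k\lesssim n^{1-c_1/4}M$.
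\end{corollary}

\begin{proof}
Call a tile $T$ of level $l$ \emph{heavy} if $3^l\mu(T)\ge1/n$. Let $\mu^l$ be the restriction of $\mu$ to the heavy tiles of level $l$. It comes from a packing of depth $l$. Comparison with the product of $\mu^l$ and $dt$ shows that its information is at most $M\log(2n)$. So Proposition \ref{power} gives $\sum_{k<l}V_k(\mu^l)\lesssim n^{1-c_1}M\log n$. By \eqref{identity} and the positivity of the forms $V_k$,
\begin{equation}\label{pairs}
\sum_{k<\min(l,l')}Q_k(\mu^l+\mu^{l'})\lesssim n^{1-c_1}M\log n\qquad(1\le l,l'\le n).
\end{equation}

Put $\tau=n^{-c_1/4}$. Say that a leaf is \emph{rich} at $k$ if it lies in at least $\tau n$ heavy tiles of level greater than $k$. Write $Q_k$ as a sum over pairs of leaves. Summing \eqref{pairs} over $l$ and $l'$ shows that the pairs of rich leaves contribute $\lesssim\tau^{-2}n^{1-c_1}M\log n$ to $\sum_kQ_k$.

The other pairs contribute at most $2\sum_R\mu(R)\sum_k3^k\mu(T_k)$. Here $T_k$ is the tile of level $k$ containing $R$, and $k$ runs over the levels at which $R$ is not rich. At most $\tau n+1$ of these tiles are heavy, so the inner sum is $\lesssim\tau n$. Both contributions are $\lesssim n^{1-c_1/4}M$.
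\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $K$ and $n\sim\log N/\log\log N$ be as in \S1. Put $F=|K|$ and $E=|K\cap\{t\ge\frac13\}|$. By Corollary \ref{slices},
\[
\mathbb EE\lesssim\frac1n,\qquad\mathbb EF\gtrsim\int_0^1\frac{dt}{1+nt^{p-1}}\sim\frac{G_N}n .
\]
So $\mathbb E(F-c_2G_NE)\gtrsim G_N/n$ for a small constant $c_2>0$. Fix an outcome with $F\gtrsim G_N(E+1/n)$.

The matrix $D=\operatorname{diag}(3^{-k},3^{-2k},\dots,3^{-dk})$ satisfies $D\gamma(a)=\gamma(3^{-k}a)$. Hence the map $(t,y)\mapsto(t,Dy)$ sends Cantor directions to Cantor directions. Choose the least $k\ge1$ with $E\det D\le1/\log N$. Then $F\det D\gtrsim G_N/\log N$: this follows from $F\gtrsim G_N/n$ if $k=1$, and from minimality otherwise.

Since $E\lesssim1$, we have $k\lesssim\log\log N$, so $dk\le r/2$. The selected boxes $DY\subset[0,1]^d$ can therefore be cut into at most $N$ cubes of side $3^{-r}$. Let $P_j$ be the corresponding $N$-tubes. Their union has measure $E\det D$, and their doubles cover the image of $K$.
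\end{proof}

\begin{proof}[Proof of Corollary \ref{meyer}]
Let $f_j$ be the characteristic functions of the parts $t\ge\frac13$ of the tubes selected in \S1. Then $|H_{a_j}f_j|\gtrsim1$ on the parts $t<\frac13$, and $\sum\|f_j\|_1\lesssim1$. The proposed inequality and H\"older's inequality would give $|K\cap\{t<\frac13\}|\lesssim E^{1-q/2}$. Taking expectations, we get $n^{-1/(p-1)}\lesssim n^{-(1-q/2)}$. This fails for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Dilate by a constant, and sort the parallelograms into boundedly overlapping vertical strips. We may then assume that every $2P_j$ lies in $S=[0,\frac13]\times\R$. Let $n=\lceil\log_3N\rceil$, and extend the tiles of \S3 periodically to all real intercepts.

Take every leaf $R$ containing a line which meets some $2P_j$ and is parallel to its long sides. Choose disjoint sets $A_R\subset K_R$ with the same union as these $K_R$. Their total measure $M$ is at least $|\bigcup2P_j|$.

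Let $E^*\subset S$ be the set where the vertical maximal function of $\chi_{\bigcup P_j}$ exceeds a small constant. Then $|E^*|\lesssim|\bigcup P_j|$, and $|K_R\cap E^*|\gtrsim3^{-n}$ for each of our leaves. With $f=3^n\sum\mu(R)\chi_{K_R}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
M^2\lesssim\Big|\bigcup P_j\Big|\int_Sf^2 .
\end{equation}

Expand the square as in \cite{C}. Pairs of leaves whose slopes share $n-2$ digits contribute $\lesssim M$. Suppose the slopes of $R$ and $R'$ first differ in digit $k+1$, where $k\le n-3$. This pair contributes $\lesssim3^k\mu(R)\mu(R')$, and contributes nothing unless the intercepts of $\ell_R$ and $\ell_{R'}$ differ by at most
\[
\tfrac13\,3^{-k}+2\cdot3^{-n}<\tfrac12\,3^{-k}.
\]
Translate the whole picture vertically by a random multiple of $3^{-n}$ in $[0,1)$. With probability at least $\frac12$, such a pair then lies in opposite halves of a single tile of level $k$, and so is counted in $Q_k$. Applying Corollary \ref{energy} in each tile of level $0$ and averaging, we obtain $\int_Sf^2\lesssim n^{1-c_1/4}M$. With \eqref{cs}, this proves the theorem with $c=c_1/4$.
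\end{proof}

\end{document}
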